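\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\eps}{\epsilon}
\newcommand{\uc}{\underline c}
\newcommand{\oc}{\overline c}

\title{On large deviations of multifrequency systems\\ with resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
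\maketitle

\begin{abstract}
A slow It\^o process with noise of intensity $\eps$ is fully coupled to phases that rotate with frequencies of order $1/\delta$. This fast motion does not mix, and it is not ergodic on the set of resonances, which is typically dense. For a generic frequency map, in arbitrary dimensions, and for every limit of $\eps/\sqrt\delta$ in $[0,\infty]$, we prove a large deviation principle for the slow process, jointly with the empirical process of the phases. The action of the averaged system is the correct rate function if $\delta\ll\eps^2$ and, in general, only then. Otherwise, on each resonant surface the Lagrangian is given by a long time problem for a pendulum, which is stochastic if $\delta\asymp\eps^2$ and deterministic if $\delta\gg\eps^2$. An Arrhenius law follows. Resonances can lower its exponent by an arbitrary factor even if capture into resonance is impossible for the noiseless system.
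\end{abstract}

\section{Introduction}

Let a slow process $X^\eps$ with values in $\R^n$ and a vector of phases $\theta^\eps$ with values in $\T^l=\R^l/2\pi\Z^l$ be governed by the equations
\begin{equation}\label{eq:sys}
\begin{split}
dX^\eps_t&=A(X^\eps_t,\theta^\eps_t)\,dt+\sqrt\eps\,B(X^\eps_t,\theta^\eps_t)\,dW_t,\\
d\theta^\eps_t&=\frac1\delta\,\omega(X^\eps_t)\,dt+a(X^\eps_t,\theta^\eps_t)\,dt+\sqrt\eps\,b(X^\eps_t,\theta^\eps_t)\,dW_t,
\end{split}
\end{equation}
where $W$ is a multidimensional standard Wiener process and $\delta=\delta(\eps)\to0$ as $\eps\to0$. This is the form that an integrable system takes, in action--angle variables and slow time, under weak forcing, damping and noise. The averaging principle replaces $A$ and $BB^T$ with their means over the torus. We are interested in the probabilities of the paths that depart from the averaged dynamics, since these determine the lifetimes of stable regimes.

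Large deviations in averaging have been studied since Freidlin \cite{Fre78}. For a fast variable that is a nondegenerate diffusion, the theory was developed by Liptser \cite{Lip96}, Veretennikov \cite{Ver00}, and Feng and Kurtz \cite{FenKur06}, and Puhalskii \cite{Puh16} obtained a large deviation principle (LDP) for fully coupled systems. For a uniformly hyperbolic fast motion, it is due to Kifer \cite{Kif09}; see also De Simoi and Liverani \cite{DSL18}. In all of these works the fast motion, with the slow variable frozen at $u$, mixes, and its statistics depend continuously on $u$. In the oldest setting of averaging, that of fast rotation, neither is true. The frozen motion is not ergodic whenever $k^T\omega(u)=0$ for some nonzero $k\in\Z^l$, and such resonant points $u$ are typically dense. We know of no LDP for \eqref{eq:sys} that allows the slow process to meet them.

This paper proves such an LDP for every relation between $\delta$ and $\eps$. The resonances may be dense and of any multiplicity, and the noise may degenerate at some values of the phases. The answer is governed by
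\begin{equation}\label{eq:h}
h=\lim_{\eps\to0}\frac{\eps}{\sqrt\delta}\in[0,\infty].
\end{equation}
To see why, recall that a resonant zone has width $\sqrt\delta$. The noise alone stays in so thin a layer for a unit of time with a probability whose logarithm is of order $-\eps/\delta$, and this has to be compared with $-1/\eps$. If $h=\infty$, the rate function is the action of the averaged system. If $h<\infty$, it is the integral of a Lagrangian that agrees with the averaged one off the resonances and is in general different on them. It is then cheaper for the slow process to travel along a resonant surface with its phases locked. In particular, the case $\delta=\eps$, $a=b=0$ is the system of \cite{Puh16}, on a torus, with the fast diffusion switched off. It belongs to the regime $h=0$, in which the averaged action is wrong.

As in \cite{Lip96,Puh16}, we extract large deviation limit points from exponential tightness and show that there is only one. A Lagrangian with a dense set of discontinuities makes it difficult to approximate paths or to prove a comparison principle, and we do neither. Instead, we compute the derivative of the transition cost at a fixed point $u$ in a fixed direction. Near $u$, and for times of order $\sqrt\delta$, the system is close to a pendulum. A Harnack inequality that is uniform in the angular velocity of the pendulum allows this comparison to be iterated up to macroscopic times. The derivative is then integrated along the path.

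Section~\ref{sec:results} contains the statements, an example and further discussion of the literature. Section~\ref{sec:gen} collects the tools. Sections~\ref{sec:comp}--\ref{sec:ident} carry out the plan just described, and Section~\ref{sec:proof} concludes the proofs.

The following notation is used. Vectors are columns, $\norm{z}_\Delta^2=z^T\Delta z$, $N^\oplus$ is the Moore--Penrose inverse of a matrix $N$, and $D\omega$ is the $l\times n$ Jacobian matrix of $\omega$. The space $\mathbb C(\R_+,\R^n)$ of continuous paths carries the topology of locally uniform convergence. All LDPs are for rate $1/\eps$, all rate functions have compact level sets, and $\eps$ may be restricted to a sequence. We write $\bP_{z,\theta}$ for the law of \eqref{eq:sys} started at $(z,\theta)$. The letter $\gamma$ denotes positive constants that do not depend on $\eps$ and may change from line to line.

\section{Main results}\label{sec:results}

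\begin{condition}\label{con:coeff}
The functions $A$, $B$, $a$ and $b$ are bounded and Lipschitz continuous. The function $\omega$ has bounded continuous derivatives of the first and second order.
\end{condition}

The resonance lattice at $u$ and the space of the directions that preserve it are
\[
\Lambda(u)=\{k\in\Z^l:\ k^T\omega(u)=0\},\qquad
\mathcal T(u)=\{v\in\R^n:\ k^TD\omega(u)v=0\text{ for all }k\in\Lambda(u)\}.
\]
For a continuous function $g(u,\theta)$, let $g_k(u)$ be its Fourier coefficients in $\theta$, so that $g_0(u)$ is its mean, and let
\begin{equation}\label{eq:bar}
\bar g(u,\theta)=\lim_{T\to\infty}g^{[T]}(u,\theta),\qquad
g^{[T]}(u,\theta)=\frac1T\int_0^Tg(u,\theta+t\omega(u))\,dt .
\end{equation}
Approximation by trigonometric polynomials shows that the convergence is uniform in $\theta$ and that $\bar g(u,\cdot)$ retains exactly the harmonics with $k\in\Lambda(u)$. Put $C=BB^T$.

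\begin{condition}\label{con:pos}
There is $c_0>0$ such that $\bar C(u,\theta)\ge c_0I$ for all $(u,\theta)$.
\end{condition}

\begin{condition}\label{con:trans}
For every $u$, the map $k\mapsto D\omega(u)^Tk$ is injective on the real linear span of $\Lambda(u)$.
\end{condition}

\begin{remark}
Condition~\ref{con:trans} says that $\omega$ is transversal to every rational subspace of $\R^l$. It holds if $\omega(u)$ and the columns of $D\omega(u)$ span $\R^l$, which covers Kolmogorov nondegeneracy, isoenergetic nondegeneracy, and periodic forcing of a Kolmogorov nondegenerate system. It is generic for all $n$ and $l$: by Sard's theorem, if $\omega$ is smooth, then $\omega+\zeta$ satisfies it for almost every $\zeta\in\R^l$. Condition~\ref{con:pos} allows $B$ to vanish at some phases, as it does at the turning points of an oscillator with noise in the momentum.
\end{remark}

With a point $u$ and $h\in(0,\infty)$ we associate the \emph{resonant system}
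\begin{equation}\label{eq:res}
dx_s=\bar A(u,\vartheta_s)\,ds+\sqrt h\,\bar C(u,\vartheta_s)^{1/2}\,dw_s,\qquad d\vartheta_s=D\omega(u)x_s\,ds,
\end{equation}
on $\R^n\times\T^l$, where $w$ is a standard Wiener process. It is a pendulum with a random torque. For $v\in\mathcal T(u)$, with $x_0=0$ and $\vartheta_0$ given, define
\begin{align}
L_h(u,v)&=-\lim_{s\to\infty}\frac hs\,\ln\bP\bigl(\abs{x_s-sv}\le1\bigr),\qquad 0<h<\infty,\label{eq:Lh}\\
L_0(u,v)&=\lim_{s\to\infty}\ \inf_{\substack{\dot\vartheta=D\omega(u)x\\ \abs{x_s-sv}\le1}}\ \frac1{2s}\int_0^s\norm{\dot x_\sigma-\bar A(u,\vartheta_\sigma)}^2_{\bar C(u,\vartheta_\sigma)^{-1}}\,d\sigma .\label{eq:L0}
\end{align}
By Lemma~\ref{le:limit}, these limits exist, are finite and convex in $v$, and do not depend on $\vartheta_0$. The Lagrangian of the averaged system is
\begin{equation}\label{eq:Linf}
L_\infty(u,v)=\tfrac12\norm{v-A_0(u)}^2_{C_0(u)^{-1}},\qquad v\in\R^n .
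\end{equation}
If $\Lambda(u)=\{0\}$, then $L_h(u,\cdot)=L_\infty(u,\cdot)$ for all $h$.

Let $\phi$ be an absolutely continuous path. The derivative of $k^T\omega(\phi_t)$ vanishes almost everywhere on the zero set of that function, so
\begin{equation}\label{eq:tangent}
\dot\phi_t\in\mathcal T(\phi_t)\quad\text{for almost all }t.
\end{equation}
Thus $L_h(\phi_t,\dot\phi_t)$ is defined almost everywhere.

\begin{theorem}\label{the:ldp}
Let Conditions \ref{con:coeff}--\ref{con:trans} and \eqref{eq:h} hold. Suppose that $(X^\eps_0,\theta^\eps_0)$ is independent of $W$ and that $X^\eps_0$ obeys the LDP with rate function $\bI_{\rm in}$. Then $X^\eps$ obeys the LDP in $\mathbb C(\R_+,\R^n)$ with rate function
\[
\bI_h(\phi)=\bI_{\rm in}(\phi_0)+\int_0^\infty L_h(\phi_t,\dot\phi_t)\,dt
\]
if $\phi$ is absolutely continuous, and $\bI_h(\phi)=\infty$ otherwise.
\end{theorem}

We call the integral of $L_h$ along a path its \emph{action}. Nothing is assumed of the law of $\theta^\eps_0$, and any convergent deterministic $X^\eps_0$ is allowed. The large deviation bounds are therefore locally uniform in the initial state.

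\begin{remark}
Taking $x_\sigma=\sigma v$ in \eqref{eq:L0} keeps the resonant phases at rest and yields
\begin{equation}\label{eq:lock}
L_0(u,v)\le\min_\theta\ \tfrac12\norm{v-\bar A(u,\theta)}^2_{\bar C(u,\theta)^{-1}} .
\end{equation}
In particular, a motion with locked phases that needs no control has zero action when $h=0$. If $n=1$, $u$ is resonant and $B$ does not depend on $\theta$, then $\mathcal T(u)=\{0\}$, and Jensen's inequality gives equality: $L_0(u,0)=\min_\theta\bar A(u,\theta)^2/(2C(u))$.
\end{remark}

The threshold $\delta\asymp\eps^2$ is sharp.

\begin{proposition}\label{pro:sharp}
Let Conditions \ref{con:coeff}--\ref{con:trans} hold. Then $\bI_h\le\bI_\infty$ for all $h$. Suppose, in addition, that $B$ does not depend on $\theta$ and that there are $u$, $v$ and $k\in\Lambda(u)\setminus\{0\}$ with
\[
k^TD\omega(u)v=0,\qquad v^TC(u)^{-1}A_k(u)\ne0 .
\]
Then $\bI_h\ne\bI_\infty$ for every $h<\infty$. Consequently, $X^\eps$ obeys the LDP with the averaged rate function $\bI_\infty$ if and only if $\delta/\eps^2\to0$.
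\end{proposition}

Next, let $\mu^\eps(dt,d\theta)$ be the occupation measure of $(t,\theta^\eps_t)$. It belongs to the space $\mathbb M$ of the measures $\mu(dt,d\theta)=\nu_t(d\theta)\,dt$, where the $\nu_t$ are probability measures on $\T^l$. This space is compact and metrisable in the vague topology. Let $e_1,e_2,\dots$ be a sequence in which each of the functions $\cos k^T\theta$ and $\sin k^T\theta$ occurs infinitely often. Append to \eqref{eq:sys} the slow coordinates
\begin{equation}\label{eq:append}
dU^i_t=e_i(\theta^\eps_t)\,dt+\sqrt\eps\,dW^i_t,\qquad U^i_0=0,\quad i\le j,
\end{equation}
with new independent Wiener processes $W^i$. The Lagrangian $L_h^{(j)}$ of the extended system does not depend on the position of $U$. Each new coordinate adds a constraint, so
\[
L_h(u,v,\nu)=\lim_{j\to\infty}L_h^{(j)}\bigl(u,(v,\nu(e_1),\dots,\nu(e_j))\bigr)
\]
exists as an increasing limit.

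\begin{corollary}\label{cor:joint}
Under the hypotheses of Theorem~\ref{the:ldp}, the pair $(X^\eps,\mu^\eps)$ obeys the LDP in $\mathbb C(\R_+,\R^n)\times\mathbb M$. The rate function is $\bI_{\rm in}(\phi_0)+\int_0^\infty L_h(\phi_t,\dot\phi_t,\nu_t)\,dt$ if $\phi$ is absolutely continuous, and is infinite otherwise.
\end{corollary}

We also obtain the Arrhenius law.

\begin{corollary}\label{cor:exit}
Let Conditions \ref{con:coeff}--\ref{con:trans} and \eqref{eq:h} hold. Let $\mathcal D$ be a bounded open set with $\partial\mathcal D=\partial\overline{\mathcal D}$ and let $o\in\mathcal D$. Suppose that every path of zero action that starts in $\overline{\mathcal D}$ converges to $o$. Then the exit time $\zeta^\eps$ of $X^\eps$ from $\mathcal D$ satisfies, uniformly in $\theta$,
\[
\lim_{\eps\to0}\eps\ln\bE_{o,\theta}\zeta^\eps=V_h:=\inf\Bigl\{\int_0^TL_h(\phi_t,\dot\phi_t)\,dt:\ T>0,\ \phi_0=o,\ \phi_T\notin\mathcal D\Bigr\}.
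\]
\end{corollary}

Here is an example. Let $n=2$, $l=1$, $a=b=0$, $B=I$, $R\ge2$, and
\[
\omega(u)=u_1-1,\qquad A(u,\theta)=(-u_1,\,-u_2+2R\cos\theta)^T\quad\text{for }\abs u\le R+1,
\]
with $A$ extended so as to satisfy Condition~\ref{con:coeff}. Let $\mathcal D=\{\abs u<R\}$ and $o=0$. The noiseless system crosses the resonant line $u_1=1$ at unit speed whatever the phase, so it is never captured. On that line the first coordinate in \eqref{eq:res} has drift $-1$, whence $L_h\ge1/2$ there. The paths of zero action from $\overline{\mathcal D}$ are therefore the solutions of $\dot\phi=-\phi$. Thus the averaging principle holds outside an event of exponentially small probability, and Corollary~\ref{cor:exit} applies. The averaged system has $V_\infty=R^2$. If $h=0$, however, a path can reach $(1,0)$ with action arbitrarily close to $1$ and then follow the resonant line with $\dot\phi_2=2R-\phi_2\ge R$. By \eqref{eq:lock}, the latter motion costs $1/2$ per unit time, and it leaves $\mathcal D$ within time $1$. Hence
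\[
V_0\le3/2\quad\text{for every }R,\qquad\text{while}\qquad V_\infty=R^2 .
\]

Let us relate these results to earlier work. Without noise, averaging for \eqref{eq:sys} is justified for most initial conditions by theorems of Anosov, Arnold and Neishtadt. The reduction to a pendulum in a zone of width $\sqrt\delta$ and the phenomenon of capture belong to that theory; see \cite[Chapter 6]{AKN06}. With $\eps$ fixed and $\delta\to0$, averaging was proved by Freidlin and Wentzell \cite{FW03}. Letting $\eps\to0$ afterwards leads to $\bI_\infty$, and Proposition~\ref{pro:sharp} says when this iterated limit gives the right answer. Escape from the zone of a single resonance of a periodically driven oscillator was studied by Lingala, Namachchivaya and Pavlyukevich \cite{LNP17}. That weak noise can transport a system along resonances was argued on physical grounds by Tennyson \cite{Ten82} and, for the tails of distributions, by Gerasimov \cite{Ger90}. A division into three regimes is familiar from periodic homogenisation; see Freidlin and Sowers \cite{FS99} and Dupuis and Spiliopoulos \cite{DS12}. The definition of a discontinuous Lagrangian by subadditivity, and the passage from local to global estimates, go back to Dupuis and Ellis \cite{DE95} and Ignatiouk-Robert \cite{Ign05}, who dealt with the finitely many faces of an orthant.

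Theorem~\ref{the:ldp} complements the theorem of \cite{Puh16} and does not contain it. There the fast noise is nondegenerate and the slow noise may be absent, whereas here the roles are reversed. Frequency maps that violate Condition~\ref{con:trans} are not treated.

\section{Some generalities}\label{sec:gen}

We rely on three known results. The first is due to Puhalskii; see \cite{Puh01} or \cite[Section 3]{Puh16}.

\begin{theorem}\label{the:puh}
An exponentially tight sequence of laws on a metric space has a subsequence that obeys the LDP. If all the rate functions obtained in this way, called large deviation (LD) limit points, coincide, then the whole sequence obeys the LDP.
\end{theorem}

The second is a special case of Theorem 1.1 in Delarue and Menozzi \cite{DM10}.

\begin{theorem}\label{the:dm}
Let $d\xi=F(\sigma,\eta)\,d\sigma+G(\sigma,\eta)\,dw$ and $d\eta=\xi\,d\sigma$ in $\R^n\times\R^n$, with $\xi_0=\eta_0=0$. Suppose that $F$ and $G$ are bounded, continuous, and Lipschitz in $\eta$ uniformly in $\sigma$, and that $GG^T$ is uniformly positive definite. Then, for $s\in[1,2]$, the pair $(\xi_s,\eta_s)$ has a density that lies between $\gamma^{-1}e^{-\gamma(\abs\xi^2+\abs\eta^2)}$ and $\gamma e^{-(\abs\xi^2+\abs\eta^2)/\gamma}$. The constant $\gamma$ depends only on $n$ and on the bounds, the Lipschitz constants and the ellipticity constant of the coefficients.
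\end{theorem}

It is important that $\gamma$ does not depend on the regularity of the coefficients in time.

The third is the formula of Bou\'e and Dupuis \cite{BD98}: for $h>0$ and a bounded measurable functional $\Phi$ of a Wiener path on $[0,s]$,
\begin{equation}\label{eq:bd}
h\ln\bE e^{\Phi(W)/h}=\sup_\alpha\bE\Bigl(\Phi\Bigl(W+h^{-1/2}\int_0^\cdot\alpha_\sigma\,d\sigma\Bigr)-\frac12\int_0^s\abs{\alpha_\sigma}^2\,d\sigma\Bigr),
\end{equation}
the supremum being over square integrable progressively measurable processes.

We also need averaging for coefficients that oscillate in time, as in Khasminskii \cite{Kha68}, in a form that is uniform in the noise intensity. Fix $s>0$. Given measurable coefficients $F(\sigma,z)$ and $G(\sigma,z)$ on a Euclidean space and a function $f(z)$, let $Z_0=0$ and
\[
\mathcal V(F,G,h,f)=
\begin{cases}
h\ln\bE e^{f(Z_s)/h},\quad dZ=F\,d\sigma+\sqrt h\,G\,dW,&\text{if }h>0,\\[2pt]
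\sup_\alpha\bigl(f(Z_s)-\frac12\int_0^s\abs{\alpha_\sigma}^2d\sigma\bigr),\quad \dot Z=F+G\alpha,&\text{if }h=0.
\end{cases}
\]
The following lemma is proved in the appendix.

\begin{lemma}\label{le:avg}
Let $F_j$, $G_j$ and $f_j$ be Lipschitz in $z$ uniformly in $(j,\sigma)$, let $F_j(\sigma,0)$ and $G_j(\sigma,z)$ be uniformly bounded, and let $h_j\ge0$. Suppose that
\[
h_j,\qquad f_j(z),\qquad\int_0^\sigma F_j(\sigma',z)\,d\sigma',\qquad\int_0^\sigma G_jG_j^T(\sigma',z)\,d\sigma'
\]
have finite limits for all $(\sigma,z)$. Then $\mathcal V(F_j,G_j,h_j,f_j)$ converges, and its limit depends only on those four limits.
\end{lemma}

From now on, Conditions \ref{con:coeff}--\ref{con:trans} and \eqref{eq:h} are in force, and the superscript $\eps$ is dropped.

\section{LD relative compactness and transition costs}\label{sec:comp}

Since $A$ and $B$ are bounded, the exponential martingale inequality gives
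\begin{equation}\label{eq:gauss}
\bP_{z,\theta}\Bigl(\sup_{t'\le t}\abs{X_{t'}-z}\ge\gamma t+\rho\Bigr)\le2n\exp\Bigl(-\frac{\rho^2}{\gamma\eps t}\Bigr).
\end{equation}
By the Markov property and the usual criterion \cite[Lemma 4.1]{Puh16}, under the hypotheses of Theorem~\ref{the:ldp} the laws of $X$ are exponentially tight along every sequence $\eps\to0$. To describe their LD limit points, we introduce the lower and upper transition costs
\begin{align*}
\uc_t(u,u')&=\sup_{\rho>0}\ \liminf_{\eps\to0,\,z\to u}\ \inf_\theta\ \bigl(-\eps\ln\bP_{z,\theta}(\abs{X_t-u'}<\rho)\bigr),\\
\oc_t(u,u')&=\sup_{\rho>0}\ \limsup_{\eps\to0,\,z\to u}\ \sup_\theta\ \bigl(-\eps\ln\bP_{z,\theta}(\abs{X_t-u'}<\rho)\bigr),
\end{align*}
where $z=u$ is allowed. The function $\uc_t$ is nonnegative and lower semicontinuous. The Markov property gives
\begin{equation}\label{eq:tri}
\oc_{t+t'}(u,u'')\le\oc_t(u,u')+\oc_{t'}(u',u'').
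\end{equation}

\begin{lemma}\label{le:crude}
There is $\gamma$ such that, for all $t$, $u$ and $u'$,
\begin{equation}\label{eq:crude}
\frac{\abs{u'-u}^2}{\gamma t}-\gamma t\le\uc_t(u,u')\le\oc_t(u,u')\le\gamma\Bigl(t+\frac{\abs{u'-u}^2}{t}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:gauss}. For the last one, let $v=(u'-u)/t$ and let $\mathcal K$ be the closed unit neighbourhood of the segment $[u,u']$. By Condition~\ref{con:pos}, each point of $\mathcal K$ has a neighbourhood on which $C^{[T']}\ge c_0I/2$ for some $T'$ and all $\theta$. As $C\ge0$, we then have $C^{[T]}\ge c_0I/4$ there for all $T\ge T'$. Fix $T$ such that this bound holds on $\mathcal K\times\T^l$.

Put $t_i=i\delta T$. For $t'\in[t_i,t_{i+1})$, let
\[
\alpha_{t'}=B(X_{t'},\theta_{t'})^T\,C^{[T]}(X_{t_i},\theta_{t_i})^{-1}\bigl(v-A^{[T]}(X_{t_i},\theta_{t_i})\bigr)
\]
until $X$ leaves $\mathcal K$, and let $\alpha=0$ afterwards. Then $\abs\alpha\le\gamma(1+\abs v)$, with $\gamma$ independent of $\mathcal K$. Let $\mathbf Q$ be the measure under which $W$ has drift $\alpha/\sqrt\eps$ on $[0,t]$. On the interval $[t_i,t_{i+1}]$, both $X_{t'}-X_{t_i}$ and $\theta_{t'}-\theta_{t_i}-(t'-t_i)\omega(X_{t_i})/\delta$ tend to zero in $\mathbb L^1(\mathbf Q)$, uniformly in $i$ and in the initial state. Hence, before the exit from $\mathcal K$, the integral of the drift $A+B\alpha$ over that interval is $\delta T(v+o(1))$ in the same sense. It follows that $X$ converges to the linear path from $u$ to $u'$ in $\mathbf Q$-probability as $\eps\to0$ and $z\to u$. Also, $\eps\ln(d\mathbf Q/d\bP)-\frac12\int_0^t\abs\alpha^2dt'\to0$ in $\mathbf Q$-probability. This gives the bound.
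\end{proof}

\begin{lemma}\label{le:sandwich}
Every LD limit point $\tilde\bI$ of the laws of $X$ satisfies
\[
\bI_{\rm in}(\phi_0)+\sup\sum_i\uc_{t_i-t_{i-1}}(\phi_{t_{i-1}},\phi_{t_i})\le\tilde\bI(\phi)\le\bI_{\rm in}(\phi_0)+\sup\sum_i\oc_{t_i-t_{i-1}}(\phi_{t_{i-1}},\phi_{t_i}),
\]
the suprema being over all finite sets $0=t_0<t_1<\dots<t_m$.
\end{lemma}

\begin{proof}
Along the relevant subsequence, $(X_{t_0},\dots,X_{t_m})$ obeys the LDP. Its rate function at $(\phi_{t_0},\dots,\phi_{t_m})$ is the minimum of $\tilde\bI$ over the paths that agree with $\phi$ at these times. Since $\tilde\bI$ has compact level sets, the supremum of such minima is $\tilde\bI(\phi)$. The same rate function is obtained from $-\eps\ln\bP(\abs{X_{t_i}-\phi_{t_i}}<\rho_i\text{ for all }i)$ by letting $\eps\to0$ and then $\rho_i\to0$. It remains to apply the Markov property of $(X,\theta)$. For the right inequality, each $\rho_{i-1}$ is chosen small depending on $\rho_i$.
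\end{proof}

\section{Regularity properties of the resonant system}\label{sec:reg}

In Sections \ref{sec:reg}--\ref{sec:ident} the point $u$ is fixed, and constants may depend on $u$ and $h$.

Let $h<\infty$. Let $K$ be an $r\times l$ integer matrix whose rows form a basis of $\Lambda(u)$, and let $N=KD\omega(u)$. By Condition~\ref{con:trans}, $N$ has rank $r$, so $NN^\oplus=I$. Its kernel is $\mathcal T(u)$. We can write $\bar A(u,\theta)=\hat A(K\theta)$ and $\bar C(u,\theta)=\hat C(K\theta)$, where $\hat A$ and $\hat C$ are Lipschitz functions on $\T^r$. With $\psi=K\vartheta$ and $\hbar=h$, the system \eqref{eq:res} becomes
\begin{equation}\label{eq:model}
dx=\hat A(\psi)\,ds+\sqrt\hbar\,\hat C(\psi)^{1/2}\,dw,\qquad d\psi=Nx\,ds .
\end{equation}
If $h=\infty$, we put instead $r=0$, $\hat A=A_0(u)$, $\hat C=C_0(u)$ and $\hbar=1$. When $r=0$, the variable $\psi$ and the matrices $K$ and $N$ are void, and $\ker N=\R^n$.

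For $\hbar=0$, let $\mathcal A_s(x,\psi;x',\psi')$ be the infimum of $\frac12\int_0^s\norm{\dot x-\hat A(\psi)}^2_{\hat C(\psi)^{-1}}d\sigma$ over the paths with $\dot\psi=Nx$ that join the indicated states. Define
\[
S_sg(x,\psi)=
\begin{cases}
\hbar\ln\bE_{x,\psi}\,e^{g(x_s,\psi_s)/\hbar},&\hbar>0,\\
\sup_{x',\psi'}\bigl(g(x',\psi')-\mathcal A_s(x,\psi;x',\psi')\bigr),&\hbar=0.
\end{cases}
\]
The value $-\infty$ is allowed for $g$. The operators $S_s$ form a monotone semigroup with $S_s0=0$. They commute with the addition of constants and with the translations of $x$ by vectors from $\ker N$.

We first show that the phase is forgotten in unit time, uniformly in $x$. For $s\in[1,2]$,
\begin{equation}\label{eq:two}
\begin{aligned}
\gamma^{-1}\abs{x'-x}^2-\gamma&\le\mathcal A_s(x,\psi;x',\psi')\le\gamma\abs{x'-x}^2+\gamma&&\text{if }\hbar=0,\\
\gamma^{-1}e^{-\gamma\abs{x'-x}^2}&\le p_s(x,\psi;x',\psi')\le\gamma e^{-\abs{x'-x}^2/\gamma}&&\text{if }\hbar>0,
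\end{aligned}
\end{equation}
where $p_s$ is the transition density of \eqref{eq:model}. In the first line, the lower bound is the Cauchy--Schwarz inequality. For the upper bound, take
\[
x_\sigma=x+\frac\sigma s(x'-x)+\frac{6\sigma(s-\sigma)}{s^3}\,N^\oplus y .
\]
The last term shifts the final phase by $y$, so some $y\in[0,2\pi)^r$ leads to $\psi'$. For the second line, put $\xi_\sigma=x_\sigma-x$ and $\eta_\sigma=\int_0^\sigma\xi_{\sigma'}\,d\sigma'$. Then $\psi_\sigma=\psi+\sigma Nx+N\eta_\sigma$, so Theorem~\ref{the:dm} applies to $(\xi,\eta)$ with a constant that does not depend on $(x,\psi)$. Since $N$ is onto, the image of a nondegenerate Gaussian measure under $\eta\mapsto N\eta$ modulo $2\pi$ has a density on $\T^r$ that is bounded and bounded away from zero. This proves \eqref{eq:two}.

\begin{lemma}\label{le:harnack}
\emph{(a)} There are an integer $m\ge2$ and a constant $\gamma$ such that
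\begin{equation}\label{eq:harnack}
S_1g(x,\psi)\le S_mg(x',\psi')+\gamma
\end{equation}
for all $g$, $\psi$ and $\psi'$, whenever $\abs{x-x'}\le1$.

\emph{(b)} For every $M$ there is $M'\ge M$ such that, for all $M$-Lipschitz functions $f=f(x)$ and all $s\ge0$,
\begin{equation}\label{eq:lip}
\abs{S_sf-f}\le M'(1+s),\qquad\abs{S_sf(x,\psi)-S_sf(x',\psi')}\le M'(1+\abs{x-x'}).
\end{equation}
\end{lemma}

\begin{proof}
Iterating \eqref{eq:two} gives $\mathcal A_m(x',\psi';y,\cdot)\le\gamma\abs{y-x'}^2/m+\gamma m$ if $\hbar=0$, and $p_m(x',\psi';y,\cdot)\ge\gamma_m^{-1}e^{-\gamma\abs{y-x'}^2/m}$ if $\hbar>0$. We have $\abs{y-x'}^2\le2\abs{y-x}^2+2$. So, for $m\ge2\gamma^2$, the difference $\mathcal A_m(x',\psi';\cdot)-\mathcal A_1(x,\psi;\cdot)$, respectively the ratio $p_1(x,\psi;\cdot)/p_m(x',\psi';\cdot)$, is bounded above. This proves (a).

The first inequality in \eqref{eq:lip} holds because $\hat A$ and $\hat C$ are bounded. It implies the second one for $s\le1$. If $s\ge1$ and $\abs{x-x'}\le1$, then (a), applied to $g=S_{s-1}f$, yields
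\[
S_sf(x,\psi)\le S_s(S_{m-1}f)(x',\psi')+\gamma\le S_sf(x',\psi')+\sup\abs{S_{m-1}f-f}+\gamma .
\]
The general case follows by dividing the segment $[x,x']$ into pieces of length at most one.
\end{proof}

Let $\iota_y(x)=0$ if $\abs{x-y}\le1$ and $\iota_y(x)=-\infty$ otherwise.

\begin{lemma}\label{le:limit}
For $v\in\ker N$, the limit $L(v)=-\lim_{s\to\infty}s^{-1}S_s\iota_{sv}(0,\psi)$ exists, is finite, does not depend on $\psi$, and is convex in $v$. Given $\rho\in(0,1)$ and $Q=L(v)+1$, let
\begin{equation}\label{eq:test}
\varphi(y)=-Q\min(1,\abs{y-v}/\rho),\qquad f_s(x)=s\varphi(x/s).
\end{equation}
Then, with $\gamma_v$ independent of $\rho$,
\begin{equation}\label{eq:modelvalue}
-L(v)\le\liminf_{s\to\infty}\frac1sS_sf_s(0,0)\le\limsup_{s\to\infty}\frac1sS_sf_s(0,0)\le-L(v)+\gamma_v\rho .
\end{equation}
\end{lemma}

Note that $L(v)=L_h(u,v)$ in all three regimes. For $h<\infty$ this is the definition, and for $h=\infty$ it is a Gaussian calculation.

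\begin{proof}
Let $\Gamma_s(y,y')$ be the supremum of $-S_s\iota_{y'}(x,\psi)$ over $\abs{x-y}\le1$ and all $\psi$. Then $\Gamma_s\ge0$ and $S_s\iota_{y'}\ge\iota_y-\Gamma_s(y,y')$. Hence
\[
\Gamma_{s+s'}(y,y'')\le\Gamma_s(y,y')+\Gamma_{s'}(y',y'').
\]
Together with \eqref{eq:two}, this gives $\Gamma_s(y,y')\le\gamma(s+\abs{y'-y}^2/s)$ for $s\ge1$. By translation invariance, $\Gamma_s(0,y)$ is subadditive in $(s,y)\in[1,\infty)\times\ker N$. Therefore $\Gamma_s(0,sv)/s$ converges to a finite limit $L(v)\ge0$, which is convex in $v$.

By \eqref{eq:harnack},
\[
-\Gamma_s(0,y)\le S_s\iota_y(0,\psi)\le\gamma-\Gamma_{s+m-1}(0,y).
\]
Let $\abs{y-sv}\le\rho s$ and $s'=s+m-1+\rho s$. For large $s$,
\[
\Gamma_{s'}(0,s'v)\le\Gamma_{s+m-1}(0,y)+\Gamma_{\rho s}(y,s'v)\le\Gamma_{s+m-1}(0,y)+\gamma_v\rho s .
\]
Thus
\begin{equation}\label{eq:balls}
\limsup_{s\to\infty}\ \sup_{\abs{y-sv}\le\rho s}\ \sup_\psi\ \frac1sS_s\iota_y(0,\psi)\le-L(v)+\gamma_v\rho .
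\end{equation}
Taking $y=sv$ and letting $\rho\to0$ proves the first assertion. The lower bound in \eqref{eq:modelvalue} holds because $f_s\ge\iota_{sv}-Q/\rho$. For the upper bound, cover the ball $\abs{x-sv}\le\rho s$ with at most $\gamma s^n$ unit balls whose centres $y$ lie in it. Then
\[
S_sf_s\le\max\bigl(-Qs,\ \max_yS_s\iota_y\bigr)+\hbar\ln(1+\gamma s^n),
\]
and \eqref{eq:balls} applies.
\end{proof}

\section{Approximating by the resonant system}\label{sec:approx}

Let $\tau=\sqrt\delta$ if $h<\infty$ and $\tau=\eps$ if $h=\infty$. Then $\hbar_\eps:=\eps/\tau\to\hbar$. The resonant surfaces through $u$ are straightened by the map
\[
\Psi(z)=z-u+N^\oplus\bigl(K\omega(z)-N(z-u)\bigr),
\]
which reduces to $z-u$ if $r=0$. It has bounded first and second derivatives, and
\begin{equation}\label{eq:psi}
\Psi(u)=0,\qquad D\Psi(u)=I,\qquad N\Psi(z)=K\omega(z).
\end{equation}
In the next lemma the radius $\rho_0$ does not depend on $\eps$, so the initial position $\Psi(z)/\tau$ of the resonant system is unbounded.

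\begin{lemma}\label{le:compare}
For every $s>0$ and $M>0$ there is $\rho_0>0$ such that
\begin{equation}\label{eq:compare}
\Bigl|\hbar_\eps\ln\bE_{z,\theta}\exp\Bigl(\frac1{\hbar_\eps}f\Bigl(\frac{\Psi(X_{\tau s})}\tau\Bigr)\Bigr)-S_sf\Bigl(\frac{\Psi(z)}\tau,K\theta\Bigr)\Bigr|\le1
\end{equation}
for all $\eps\le\rho_0$, $\abs{z-u}\le\rho_0$, $\theta\in\T^l$ and all $M$-Lipschitz functions $f$ on $\R^n$.
\end{lemma}

\begin{proof}
Take sequences $\eps_j\to0$, $z_j\to u$, $\theta_j$ and $f_j$. It suffices to show that the left side of \eqref{eq:compare} tends to zero along a subsequence. We omit the index of $\eps$ and $\tau$. Let $x_j=\Psi(z_j)/\tau$. We may assume that $f_j(x_j)=0$ and that $f_j(x_j+\cdot)$ converges pointwise to a function $f$. By \eqref{eq:psi}, the functions $\xi\mapsto f_j(\Psi(z_j+\tau\xi)/\tau)$ are uniformly Lipschitz and converge to $f$ too. The process $\xi_\sigma=(X_{\tau\sigma}-z_j)/\tau$ satisfies
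\begin{equation}\label{eq:xi}
d\xi=A\,d\sigma+\sqrt{\hbar_\eps}\,B\,d\tilde W,
\end{equation}
where $\tilde W$ is a standard Wiener process and the coefficients are evaluated at $(z_j+\tau\xi_\sigma,\theta_{\tau\sigma})$.

\emph{The case $h<\infty$.} Let $\Theta_j(\sigma)=\theta_j+\sigma\omega(z_j)/\tau$ and write $\theta_{\tau\sigma}=\Theta_j(\sigma)+\eta_\sigma$, where $\eta$ is a continuous process in $\R^l$ with $\eta_0=0$. Since $\tau^2=\delta$,
\[
d\eta=\Bigl(\frac{\omega(z_j+\tau\xi)-\omega(z_j)}\tau+\tau a\Bigr)d\sigma+\sqrt{\hbar_\eps}\,\tau b\,d\tilde W .
\]
So the first term in \eqref{eq:compare} is a quantity $\mathcal V$ for the process $Z=(\xi,\eta)$, whose coefficients satisfy the boundedness and Lipschitz hypotheses of Lemma~\ref{le:avg}. The drift of $\eta$ converges to $D\omega(u)\xi$, and its diffusion coefficient tends to zero.

By \eqref{eq:psi}, $K\Theta_j(\sigma)=K\theta_j+\sigma Nx_j$. The substitution $x=x_j+\xi$, $\psi=K(\Theta_j+\eta)$ therefore shows that the second term in \eqref{eq:compare} is the quantity $\mathcal V$, with noise intensity $\hbar$ and terminal function $f_j(x_j+\xi)$, for the coefficients
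\[
F=\begin{pmatrix}\bar A(u,\Theta_j(\sigma)+\eta)\\ D\omega(u)\xi\end{pmatrix},\qquad
G=\begin{pmatrix}\bar C(u,\Theta_j(\sigma)+\eta)^{1/2}\\0\end{pmatrix}.
\]
By the Arzel\`a--Ascoli theorem, the time integrals of these $F$ and $GG^T$ converge along a subsequence. If $k\notin\Lambda(u)$, then $\abs{k^T\omega(z_j)}/\tau\to\infty$. Approximation by trigonometric polynomials now gives, for $g=A$ and $g=C$,
\[
\int_0^\sigma\bigl(g(z_j+\tau\xi,\Theta_j(\sigma')+\eta)-\bar g(u,\Theta_j(\sigma')+\eta)\bigr)\,d\sigma'\to0 .
\]
The four limits in Lemma~\ref{le:avg} are thus the same for the two terms, and their difference tends to zero.

\emph{The case $h=\infty$.} Now $\tau=\eps$, $\hbar_\eps=1$, and $\lambda:=\eps^2/\delta\to\infty$. For $k\ne0$, let $E_\sigma=\exp(ik^T\theta_{\eps\sigma})$. We claim that
\begin{equation}\label{eq:osc}
\int_0^\sigma E_{\sigma'}\,d\sigma'\to0\quad\text{in probability, for every }\sigma\le s.
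\end{equation}
The convergence is then uniform in $\sigma$, as the integrand is bounded.

The process $y_\sigma=k^T\omega(X_{\eps\sigma})/\eps$ has bounded drift and diffusion coefficients, and $dE=i\lambda yE\,d\sigma$ up to terms with bounded coefficients. Let $\chi:\R\to[0,1]$ be a smooth function that vanishes near zero and equals $1$ outside $[-\rho,\rho]$. It\^o's formula for $E\chi(y)/y$ shows that
\begin{equation}\label{eq:away}
\int_0^\sigma E\,\chi(y)\,d\sigma'=O(1/\lambda)\quad\text{in }\mathbb L^2 .
\end{equation}
If $k\notin\Lambda(u)$, then $\abs{y_0}\to\infty$, and \eqref{eq:osc} follows. As a consequence,
\begin{equation}\label{eq:partial}
\sup_{\sigma\le s}\Bigl\|\int_0^\sigma\bigl(C(X_{\eps\sigma'},\theta_{\eps\sigma'})-\bar C(u,\theta_{\eps\sigma'})\bigr)\,d\sigma'\Bigr\|\to0\quad\text{in probability.}
\end{equation}
Let $k\in\Lambda(u)\setminus\{0\}$, so that $q=D\omega(u)^Tk\ne0$. Apply It\^o's formula to a function of $y$ whose second derivative is $1-\chi$ and whose first derivative is bounded by $\rho$. This gives
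\[
\bE\int_0^s(1-\chi(y))\,d\langle y\rangle\le\gamma\rho .
\]
The bounded processes $\chi(y)$ are tight in the uniform topology. So, by \eqref{eq:partial} and approximation with Riemann sums, $d\langle y\rangle$ may be replaced here by $q^T\bar C(u,\theta_{\eps\sigma})q\,d\sigma$, with an error that tends to zero. Condition~\ref{con:pos} yields
\[
\limsup_{j\to\infty}\bE\int_0^s(1-\chi(y))\,d\sigma\le\frac{\gamma\rho}{c_0\abs q^2}.
\]
Since $\rho$ is arbitrary, this and \eqref{eq:away} prove \eqref{eq:osc}.

By \eqref{eq:osc}, the integrated drift and the quadratic variation in \eqref{eq:xi} converge in probability to $\sigma A_0(u)$ and $\sigma C_0(u)$. By the martingale central limit theorem, $\xi_s$ converges in law to a Gaussian vector with mean $sA_0(u)$ and covariance $sC_0(u)$. All exponential moments of $\xi_s$ are bounded uniformly in $j$. Hence both terms in \eqref{eq:compare} converge to $S_sf(0)$.
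\end{proof}

\section{Identifying the Lagrangian}\label{sec:ident}

\begin{theorem}\label{the:local}
Let $v\in\mathcal T(u)$ and let $(u_t-u)/t\to v$ as $t\downarrow0$. Then
\[
\lim_{t\downarrow0}\frac{\uc_t(u,u_t)}t=\lim_{t\downarrow0}\frac{\oc_t(u,u_t)}t=L_h(u,v).
\]
\end{theorem}

\begin{proof}
Fix $\rho\in(0,1)$ and let $L=L(v)$, $Q$ and $\varphi$ be as in Lemma~\ref{le:limit}. Put
\[
\mathcal E=\frac\eps t\ln\bE_{z,\theta}\exp\Bigl(\frac t\eps\,\varphi\Bigl(\frac{\Psi(X_t)}t\Bigr)\Bigr),\qquad s_\eps=\frac t\tau,\qquad f=f_{s_\eps}.
\]
The exponent equals $f(\Psi(X_t)/\tau)/\hbar_\eps$. The main step is to prove that
\begin{equation}\label{eq:key}
\lim_{t\downarrow0}\ \limsup_{\eps\to0,\,z\to u}\ \sup_\theta\ \Bigl|\mathcal E-\frac1{s_\eps}S_{s_\eps}f(0,0)\Bigr|=0 .
\end{equation}

The function $f$ is $(Q/\rho)$-Lipschitz. Let $M'$ be the corresponding constant in \eqref{eq:lip}. Fix $s\ge1$ and define, for $i\ge0$,
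\[
g_i(x)=\inf_{x',\psi}\bigl(S_{is}f(x',\psi)+M'\abs{x-x'}\bigr).
\]
These functions are $M'$-Lipschitz and take values in $[-Qs_\eps,0]$, and $g_0=f$. By \eqref{eq:lip}, $S_{is}f-M'\le g_i\le S_{is}f$. Hence $\abs{S_sg_i-g_{i+1}}\le M'$. What matters is that this bound does not depend on $s$.

Let $\rho_0$ be given by Lemma~\ref{le:compare} for $s$ and $M'$. Let $P$ be the transition operator of $(X,\theta)$ over time $\tau s$, and let
\[
G_i(z)=\exp\bigl(g_i(\Psi(z)/\tau)/\hbar_\eps\bigr)\in[e^{-Qt/\eps},1],\qquad\beta=\exp\bigl((M'+1)/\hbar_\eps\bigr).
\]
For small $\eps$, \eqref{eq:compare} gives $\beta^{-1}G_{i+1}\le PG_i\le\beta G_{i+1}$ where $\abs{z-u}\le\rho_0$. So, everywhere,
\[
PG_i\le\beta G_{i+1}+\mathbf 1_{\{\abs{z-u}>\rho_0\}},\qquad G_{i+1}\le\beta PG_i+\mathbf 1_{\{\abs{z-u}>\rho_0\}} .
\]
Let $J=\lfloor s_\eps/s\rfloor$ and $\Pi=\bP_{z,\theta}(\sup_{t'\le t}\abs{X_{t'}-u}>\rho_0)$. Iteration yields
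\[
P^JG_0\le\beta^J(G_J+J\Pi),\qquad G_J\le\beta^J(P^JG_0+J\Pi).
\]
Since $\hbar_\eps$ is bounded, $J\le\gamma t/\eps$. By \eqref{eq:gauss}, if $t$ is small, depending on $\rho_0$, then $J\Pi\le e^{-Qt/\eps}$ for $\abs{z-u}\le\rho_0/2$ and all small $\eps$. Thus $J\Pi$ exceeds neither $G_J$ nor $P^JG_0$, and
\begin{equation}\label{eq:iter}
\frac\eps t\,\bigl|\ln P^JG_0(z,\theta)-\ln G_J(z)\bigr|\le\frac{M'+1}s+\frac\eps t\ln2 .
\end{equation}
The remaining time $t-J\tau s$ is at most $\tau s$. Since $f$ and $\Psi$ are Lipschitz and the coefficients in \eqref{eq:xi} are bounded, $(\eps/t)\ln P^JG_0=\mathcal E+O(\tau s/t)$. By \eqref{eq:lip},
\[
\frac\eps t\ln G_J(z)=\frac1{s_\eps}\,g_J\Bigl(\frac{\Psi(z)}\tau\Bigr)=\frac1{s_\eps}S_{s_\eps}f(0,0)+O\Bigl(\frac{\tau s+\abs{z-u}}t\Bigr).
\]
So, by \eqref{eq:iter}, the upper limit in \eqref{eq:key} is at most $(M'+1)/s$ for all small $t$. As $s$ is arbitrary, \eqref{eq:key} is proved.

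In the rest of the proof, $o(1)$ denotes a quantity that vanishes, uniformly in $\theta$, when first $\eps\to0$ and $z\to u$, and then $t\downarrow0$. By \eqref{eq:key} and \eqref{eq:modelvalue},
\begin{equation}\label{eq:E}
-L+o(1)\le\mathcal E\le-L+\gamma_v\rho+o(1).
\end{equation}
We have $\varphi(\Psi(u_t)/t)\to0$. Chebyshev's inequality and the upper bound in \eqref{eq:E} therefore give
\[
\liminf_{t\downarrow0}\frac{\uc_t(u,u_t)}t\ge L-\gamma_v\rho .
\]
Since $Q>L$, the lower bound in \eqref{eq:E} implies that
\[
\frac\eps t\ln\bP_{z,\theta}\bigl(\abs{\Psi(X_t)-tv}\le\rho t\bigr)\ge-L+o(1).
\]
By \eqref{eq:gauss}, this remains true if $X_t$ is also required to lie in a fixed neighbourhood of $u$ on which $\Psi$ is a diffeomorphism. For small $t$, we then have $\abs{X_t-u-tv}\le2\rho t$. By \eqref{eq:crude}, $\oc_{\rho t}(z',u_{(1+\rho)t})\le\gamma_v\rho t$ for every $z'$ in this compact ball. The Markov property yields
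\[
\limsup_{t\downarrow0}\frac{\oc_{(1+\rho)t}(u,u_{(1+\rho)t})}t\le L+\gamma_v\rho .
\]
It remains to let $\rho\to0$.
\end{proof}

By Theorem~\ref{the:local} and \eqref{eq:crude}, there is $\gamma$, independent of $u$, such that
\begin{equation}\label{eq:Lbounds}
\gamma^{-1}\abs v^2-\gamma\le L_h(u,v)\le\gamma(1+\abs v^2),\qquad v\in\mathcal T(u).
\end{equation}

\section{Proof of Theorem \ref{the:ldp} and of its consequences}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{the:ldp}]
By Theorem~\ref{the:puh}, it suffices to show that every LD limit point $\tilde\bI$ equals $\bI_h$. If $\phi$ is not absolutely continuous, then the sums $\sum_i\abs{\phi_{t_i}-\phi_{t_{i-1}}}^2/(t_i-t_{i-1})$ are unbounded over the partitions of some finite interval. So $\tilde\bI(\phi)=\infty$ by Lemmas \ref{le:crude} and~\ref{le:sandwich}.

Let $\phi$ be absolutely continuous and let $\ell(t)=L_h(\phi_t,\dot\phi_t)$. By \eqref{eq:tangent} and Theorem~\ref{the:local}, for almost all $t$,
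\begin{equation}\label{eq:der}
\lim_{t'\downarrow0}\frac{\uc_{t'}(\phi_t,\phi_{t+t'})}{t'}=\lim_{t'\downarrow0}\frac{\oc_{t'}(\phi_t,\phi_{t+t'})}{t'}=\ell(t).
\end{equation}
In particular, $\ell$ is Lebesgue measurable.

Let $\Sigma(t)$ be the supremum of $\sum_i\uc_{t_i-t_{i-1}}(\phi_{t_{i-1}},\phi_{t_i})$ over the partitions of $[0,t]$. Then $\Sigma(t+t')\ge\Sigma(t)+\uc_{t'}(\phi_t,\phi_{t+t'})$. So $\Sigma$ is nondecreasing and, as long as it is finite, $\Sigma'\ge\ell$ almost everywhere. Hence $\Sigma(t)\ge\int_0^t\ell(t')\,dt'$, and $\tilde\bI(\phi)\ge\bI_h(\phi)$ by Lemma~\ref{le:sandwich}.

For the reverse inequality we may assume that $\bI_h(\phi)<\infty$. By \eqref{eq:Lbounds}, $\dot\phi$ is then locally square integrable. Fix $t_0$, and let $g(t)=\oc_{t-t_0}(\phi_{t_0},\phi_t)$ for $t>t_0$, with $g(t_0)=0$. By \eqref{eq:tri} and \eqref{eq:crude},
\[
g(t+t')-g(t)\le\oc_{t'}(\phi_t,\phi_{t+t'})\le\gamma\int_t^{t+t'}(1+\abs{\dot\phi_\sigma}^2)\,d\sigma .
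\]
Thus $g$ is the sum of an absolutely continuous function and a nonincreasing one, and $g'\le\ell$ almost everywhere by \eqref{eq:der}. It follows that $g(t)\le\int_{t_0}^t\ell(t')\,dt'$. Lemma~\ref{le:sandwich} gives $\tilde\bI(\phi)\le\bI_h(\phi)$.
\end{proof}

Two consequences will be used below. First, the theorem with a deterministic initial point shows that a path of zero action starts from every point. Second, the theorem with $\bI_{\rm in}(u)=\abs u^2/2$ shows, by contraction, that $\abs{\phi_0}^2/2+\int_0^TL_h(\phi_t,\dot\phi_t)\,dt$ has compact level sets in $\mathbb C([0,T],\R^n)$.

\begin{proof}[Proof of Proposition \ref{pro:sharp}]
By Condition~\ref{con:trans}, the resonant points lie on countably many hypersurfaces. Given an absolutely continuous $\phi$, Fubini's theorem shows that, for almost all $z$, the point $\phi_t+z$ is nonresonant for almost all $t$. The actions of such a path $\phi+z$ for $L_h$ and for $L_\infty$ coincide. Let $z\to0$. On a finite interval, the first action is lower semicontinuous in $z$ and the second is continuous. Hence $\bI_h\le\bI_\infty$.

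Now let $B$ not depend on $\theta$ and let $h<\infty$. Consider any $u$ and $v\in\mathcal T(u)$ such that $q(\psi)=v^TC(u)^{-1}\hat A(\psi)$ is not constant. We claim that
\begin{equation}\label{eq:gap}
L_h(u,Mv)-L_\infty(u,Mv)\to-\infty\quad\text{as }M\to\infty .
\end{equation}
Let $\psi_*$ maximise $q$, so that $q(\psi_*)>q_0:=v^TC(u)^{-1}A_0(u)$. For $h=0$, the claim follows from \eqref{eq:lock}. For $h>0$, start \eqref{eq:model} at $(0,\psi_*)$ and put $\xi_s=x_s-sMv$ and $\eta_s=\int_0^s\xi_\sigma\,d\sigma$. Then $\psi=\psi_*+N\eta$. Let $\mathbf Q$ be the measure under which $x$ has drift $Mv-2\lambda\xi-\lambda^2\eta$, where $\lambda>0$. Under $\mathbf Q$, the pair $(\xi,\eta)$ is an ergodic centred Gaussian process whose law does not depend on $M$. The stationary covariance of $\eta$ is $hC(u)/(4\lambda^3)$. Write $\langle\cdot\rangle$ for the stationary mean, and choose $\lambda$ so large that $\langle q(\psi)\rangle>q_0$. The probability $\mathbf Q(\abs{\xi_s}\le1)$ is bounded away from zero. So Girsanov's formula and the ergodic theorem give
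\[
L_h(u,Mv)\le\tfrac12\bigl\langle\norm{Mv-2\lambda\xi-\lambda^2\eta-\hat A(\psi)}^2_{C(u)^{-1}}\bigr\rangle=L_\infty(u,Mv)-M\bigl(\langle q(\psi)\rangle-q_0\bigr)+O(1).
\]
This proves \eqref{eq:gap}.

By hypothesis, the hypersurface $k^T\omega=0$ contains a continuously differentiable arc $\phi$ along which $\dot\phi_t^TC(\phi_t)^{-1}A_k(\phi_t)\ne0$. By \eqref{eq:tangent}, the relation \eqref{eq:gap} holds at $(\phi_t,\dot\phi_t)$ for almost all $t$. Suppose that $\bI_h=\bI_\infty$. Any point can be reached with finite action, and any path can be continued with zero action. So the two actions agree on all subarcs of $\phi$, traversed at any constant rate. Therefore $L_h(\phi_t,M\dot\phi_t)=L_\infty(\phi_t,M\dot\phi_t)$ for all positive integers $M$ and almost all $t$, which contradicts \eqref{eq:gap}.

Finally, if $\delta/\eps^2\not\to0$, then \eqref{eq:h} holds with $h<\infty$ along a subsequence, and the rate function along it is not $\bI_\infty$.
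\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:joint}]
Since $\mathbb M$ is compact, $(X,\mu^\eps)$ is exponentially tight along sequences. Let $\tilde\bI$ be an LD limit point. The system extended by \eqref{eq:append} satisfies Conditions \ref{con:coeff}--\ref{con:trans}. Its rate function is given by Theorem~\ref{the:ldp}, and it can also be computed from $\tilde\bI$ by Schilder's theorem and the contraction principle. Equating the two at the path with $\dot U^i_t=\nu_t(e_i)$, we obtain
\begin{multline*}
\bI_{\rm in}(\phi_0)+\int_0^\infty L^{(j)}_h\bigl(\phi_t,(\dot\phi_t,\nu_t(e_1),\dots,\nu_t(e_j))\bigr)\,dt\\
=\inf_{\mu'\in\mathbb M}\Bigl(\tilde\bI(\phi,\mu')+\frac12\sum_{i\le j}\int_0^\infty\bigl(\nu_t(e_i)-\nu'_t(e_i)\bigr)^2dt\Bigr).
\end{multline*}
The functions under the infimum are lower semicontinuous on a compact space. As $j\to\infty$, they increase to $\tilde\bI(\phi,\mu)$ at $\mu'=\mu$ and to infinity elsewhere. So the right side tends to $\tilde\bI(\phi,\mu)$. Monotone convergence on the left identifies $\tilde\bI$.
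\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exit}]
We adapt the argument of \cite[Chapter 4]{FW12}. Fix $\rho>0$. By \eqref{eq:Lbounds}, $V_h<\infty$, and a segment of length $\rho$ traversed at unit speed has action at most $\gamma\rho$.

From any point of $\overline{\mathcal D}$ one can approach $o$ with zero action and then leave $\overline{\mathcal D}$ with action at most $V_h+\rho$. By the LDP lower bound and compactness, there is $T$ such that $\bP_{z,\theta}(\zeta^\eps\le T)\ge e^{-(V_h+2\rho)/\eps}$ for all $z\in\overline{\mathcal D}$, all $\theta$ and all small $\eps$. By the Markov property, $\bE_{o,\theta}\zeta^\eps\le Te^{(V_h+2\rho)/\eps}$.

For the lower bound, let $F=\{z\in\overline{\mathcal D}:\abs{z-o}\ge\rho\}$. There is $j$ such that every path that stays in $F$ during $[0,j]$ has action at least $1/j$ on that interval. Indeed, otherwise compactness of the level sets would produce a path of zero action that stays in $F$ forever. So, for large $T$, staying in $F$ for time $T$ costs at least $V_h$. Consequently, a path that lies in $\overline{\mathcal D}$ during $[0,T]$ and meets the complement of $\mathcal D$ during $[T,2T]$ has action at least $V_h-\gamma\rho$. By the LDP upper bound and the Markov property at time $(i-1)T$,
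\[
\bP_{o,\theta}\bigl(iT\le\zeta^\eps\le(i+1)T\bigr)\le e^{-(V_h-2\gamma\rho)/\eps}
\]
for all $i\ge1$ and all small $\eps$. For $i=0$ the same bound follows from the definition of $V_h$. If $V_h>3\gamma\rho$, summation gives $\bP_{o,\theta}(\zeta^\eps\le e^{(V_h-3\gamma\rho)/\eps})\to0$. If $V_h=0$, it suffices to note that $\bE_{o,\theta}\zeta^\eps$ is bounded away from zero by \eqref{eq:gauss}.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{le:avg}]
We first reduce to uniformly bounded $f_j$. Write $\mathcal V_j(f)=\mathcal V(F_j,G_j,h_j,f)$ and let $f_j^R=\max(-R,\min(f_j,R))$. Since the $G_j$ are bounded, Gronwall's inequality and the exponential martingale inequality show that $\mathcal V_j(f_j)$, $\mathcal V_j(f_j^R)$ and $\mathcal V_j(2f_j)$ are bounded uniformly in $j$ and $R$. We have $f_j\le\max(f_j^R,2f_j-R)$ and $f_j^R\le\max(f_j,-R)$. Hence, for $R>\gamma$,
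\[
\abs{\mathcal V_j(f_j)-\mathcal V_j(f_j^R)}\le h_j\ln\bigl(1+e^{(\gamma-R)/h_j}\bigr),
\]
where the right side is read as zero if $h_j=0$. It tends to zero as $R\to\infty$, uniformly in $j$. So we may assume that the $f_j$ are uniformly bounded.

Divide $[0,s]$ into equal intervals of length $\Delta$. On each of them, freeze the space argument of $F_j$ and $G_j$ at the value of the process at the left endpoint. Let $\mathcal V_j^\Delta$ be the corresponding value. By \eqref{eq:bd} if $h_j>0$, and by definition if $h_j=0$,
\[
\mathcal V_j(f_j)=\sup_\alpha\bE\Bigl(f_j(Z_s)-\frac12\int_0^s\abs\alpha^2d\sigma\Bigr),\qquad dZ=(F_j+G_j\alpha)\,d\sigma+\sqrt{h_j}\,G_j\,dW.
\]
The same formula holds for $\mathcal V_j^\Delta$, with the frozen controlled process $Z^\Delta$. In both formulas we may restrict to controls with $\bE\int_0^s\abs\alpha^2d\sigma\le\gamma$. Then the second moments of $\sup\abs Z$ and $\sup\abs{Z^\Delta}$ are bounded, and the mean square oscillation of $Z^\Delta$ on each interval is at most $\gamma\Delta$. Stop both processes when $\int\abs\alpha^2d\sigma$ reaches $R$. Up to that time, Gronwall's inequality bounds the mean square of $\sup\abs{Z-Z^\Delta}$ by $\gamma_R\Delta$. The stopping occurs with probability at most $\gamma/R$. Therefore
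\[
\abs{\mathcal V_j(f_j)-\mathcal V_j^\Delta}\le\gamma\sup_\alpha\bE\abs{Z_s-Z^\Delta_s}\le\gamma\bigl(\sqrt{\gamma_R\Delta}+R^{-1/2}\bigr).
\]
It is thus enough to prove the assertion for $\mathcal V_j^\Delta$ with $\Delta$ fixed.

Let $d$ be the dimension of $z$. The value $\mathcal V_j^\Delta$ is obtained by applying to $f_j$ finitely many maps of the form
\[
g\mapsto h_j\ln\int_{\R^d}\exp\Bigl(\frac{g(z+m_j(z)+\Sigma_j(z)^{1/2}y)-\abs y^2/2}{h_j}\Bigr)\frac{dy}{(2\pi h_j)^{d/2}}
\]
and then setting $z=0$. Here $m_j(z)$ and $\Sigma_j(z)$ are the integrals of $F_j(\cdot,z)$ and $G_jG_j^T(\cdot,z)$ over one interval. If $h_j=0$, the expression is replaced by the supremum over $y$ of the numerator in the exponent. By hypothesis and equicontinuity, $f_j$, $m_j$ and $\Sigma_j$ converge locally uniformly. Suppose that uniformly bounded continuous functions $g_j$ converge locally uniformly. Then so do their images, by dominated convergence if $\lim h_j>0$ and by Laplace's method if $\lim h_j=0$. The limit of the images is determined by the limits of $g_j$, $m_j$, $\Sigma_j$ and $h_j$. Induction over the intervals completes the proof.
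\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN06} V.~I. Arnold, V.~V. Kozlov and A.~I. Neishtadt. \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. Springer, 2006.

\bibitem{BD98} M. Bou\'e and P. Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} 26, 1998.

\bibitem{DSL18} J. De Simoi and C. Liverani. Limit theorems for fast--slow partially hyperbolic systems. \emph{Invent. Math.} 213, 2018.

\bibitem{DM10} F. Delarue and S. Menozzi. Density estimates for a random noise propagating through a chain of differential equations. \emph{J. Funct. Anal.} 259, 2010.

\bibitem{DE95} P. Dupuis and R.~S. Ellis. The large deviation principle for a general class of queueing systems, I. \emph{Trans. Amer. Math. Soc.} 347, 1995.

\bibitem{DS12} P. Dupuis and K. Spiliopoulos. Large deviations for multiscale diffusion via weak convergence methods. \emph{Stochastic Process. Appl.} 122, 2012.

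\bibitem{FenKur06} J. Feng and T.~G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.

\bibitem{Fre78} M.~I. Freidlin. The averaging principle and theorems on large deviations. \emph{Russian Math. Surveys} 33, 1978.

\bibitem{FS99} M.~I. Freidlin and R.~B. Sowers. A comparison of homogenization and large deviations, with applications to wavefront propagation. \emph{Stochastic Process. Appl.} 82, 1999.

\bibitem{FW03} M.~I. Freidlin and A.~D. Wentzell. Averaging principle for stochastic perturbations of multifrequency systems. \emph{Stoch. Dyn.} 3, 2003.

\bibitem{FW12} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}, 3rd ed. Springer, 2012.

\bibitem{Ger90} A.~L. Gerasimov. Phase convection: universal mechanism of the large-scale influence of nonlinear resonances on the dynamics of oscillators with damping and noise. \emph{Physica D} 41, 1990.

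\bibitem{Ign05} I. Ignatiouk-Robert. Large deviations for processes with discontinuous statistics. \emph{Ann. Probab.} 33, 2005.

\bibitem{Kha68} R.~Z. Khasminskii. On the principle of averaging for It\^o's stochastic differential equations. \emph{Kybernetika} 4, 1968.

\bibitem{Kif09} Yu. Kifer. Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging. \emph{Mem. Amer. Math. Soc.} 201, 2009.

\bibitem{LNP17} N. Lingala, N.~Sri Namachchivaya and I. Pavlyukevich. Random perturbations of a periodically driven nonlinear oscillator: escape from a resonance zone. \emph{Nonlinearity} 30, 2017.

\bibitem{Lip96} R. Liptser. Large deviations for two scaled diffusions. \emph{Probab. Theory Related Fields} 106, 1996.

\bibitem{Puh01} A. Puhalskii. \emph{Large Deviations and Idempotent Probability}. Chapman \& Hall/CRC, 2001.

\bibitem{Puh16} A.~A. Puhalskii. On large deviations of coupled diffusions with time scale separation. \emph{Ann. Probab.} 44, 2016; arXiv:1306.5446.

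\bibitem{Ten82} J. Tennyson. Resonance transport in near-integrable systems with many degrees of freedom. \emph{Physica D} 5, 1982.

\bibitem{Ver00} A.~Yu. Veretennikov. On large deviations for SDEs with small diffusion and averaging. \emph{Stochastic Process. Appl.} 89, 2000.

\end{thebibliography}

\end{document}
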